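# A Sharp Bound on the Basis Dependence of the Wavelet Entropy of Stochastic Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic process measured at finite resolution can be assigned an entropy from the way its mean energy is shared among the vectors of an orthonormal basis. Tavares and Lucena calculated this entropy for fractional Brownian motion (fBm) in the Haar basis. Here we determine how far the Haar value can lie above the minimum over all orthonormal bases. For every process with stationary increments and a nonincreasing spectral density, measured at $2^J$ points, the excess is at most $\log_2(8/3)+\log_2(1-4^{-J})-3J/(4^J-1)$ bits. The bound is attained at every resolution and is always less than $\log_2(8/3)\approx1.415$. No scaling law or Gaussian statistics is assumed. We apply the result to fBm and to isotropic turbulence.

---

Records of turbulent velocities, heartbeat intervals or flicker noise are rough over many scales, and it is useful to have one number that tells over how many modes their energy is spread. Tavares and Lucena [1] proposed the Shannon entropy of the mean squared wavelet coefficients, and found it in closed form for fBm in the Haar basis at any resolution. Later work gave closed forms for general wavelets, for fractional Gaussian noise, and for related entropies that count only wavelet levels [2,3]. These results have two limitations. First, they concern exact power laws, whereas measured spectra have cutoffs, crossovers and noise floors. Second, the number obtained depends on the basis as well as on the process. A high value might only mean that the basis was badly chosen.

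The least possible entropy is attained in the Karhunen–Loève (KL) basis [4], and its exponential is the effective rank of the covariance [5]. Finding it requires a diagonalization, and the existing comparisons with it are qualitative or asymptotic. Wavelets approximately decorrelate $1/f$ processes [6–8]. Fourier-type transforms become equivalent to the KL transform for a fixed stationary process as the record grows [9]. The large-index eigenvalues of fBm are known at fixed Hurst exponent [10]. To our knowledge, no bound on the excess Haar entropy has been given that is uniform in the spectrum and in the resolution. In this paper we find the best such bound for nonincreasing spectra.

Let $x=(x_1,\dots,x_N)$ be the readings, with $N=2^J$, and let $Q$ be the projection that subtracts their time average. Write $C=\overline{Qxx^TQ}$, where the bar is the ensemble average, and assume $\operatorname{tr}C>0$. The Haar vectors form levels $k=0,\dots,J-1$. Level $k$ has $2^k$ vectors, each supported on a block of $L=N2^{-k}$ readings and equal to $\pm L^{-1/2}$ on its two halves. When the increments are stationary, all vectors of level $k$ carry the same mean energy $d_k$. With $p_k=2^kd_k/\operatorname{tr}C$, the entropy of [1] and the KL entropy are

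$$
S=\sum_{k=0}^{J-1}p_k\,(k-\log_2p_k),\qquad S_{\rm KL}=-\sum_i\lambda_i\log_2\lambda_i ,\tag{1}
$$

where $\lambda_i$ are the eigenvalues of $C/\operatorname{tr}C$. The entropy in any orthonormal basis is at least $S_{\rm KL}$, because the diagonal of a symmetric matrix is a doubly stochastic image of its spectrum.

For fBm averaged over the sampling cells one has $p_k\propto2^{-2Hk}$, and the result of [1] can be written

$$
S(H,J)=(2H+1)\left[\frac1{2^{2H}-1}-\frac J{2^{2HJ}-1}\right]+\log_2\frac{1-2^{-2HJ}}{1-2^{-2H}}.\tag{2}
$$

We consider the much larger class of processes whose structure function is

$$
D(r)\equiv\overline{(x_{t+r}-x_t)^2}=\gamma r^2+2\int_0^\Omega(1-\cos r\omega)f(\omega)\,d\omega ,\tag{3}
$$

with $\gamma\ge0$ and $f\ge0$ *nonincreasing*. The unit of time is the sampling interval. We allow sequences ($\Omega=\pi$) and processes in continuous time ($\Omega=\infty$). In the latter case the readings may be point values or cell averages. The class contains fBm, white noise, relaxation noise with any distribution of relaxation times, and all independent sums of these.

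Our result is the following. *Every process of the form (3) satisfies, at every resolution,*

$$
\boxed{\,0\le S-S_{\rm KL}\le c_J\equiv\log_2\frac83+\log_2(1-4^{-J})-\frac{3J}{4^J-1}.\,}\tag{4}
$$

*For $J\ge2$ the upper bound is attained if and only if $f=0$, that is, for a straight line of random slope.*

The constants are $c_1=0$, $c_2=0.9219\ldots$, $c_3=1.2494\ldots$, $c_4=1.3623\ldots$, and they increase to $\log_2(8/3)$. Note that $c_J=S(1,J)$. A random straight line has $S_{\rm KL}=0$ and $p_k\propto4^{-k}$, so it gives equality. By continuity fBm approaches equality as $H\to1$, so the constant cannot be lowered even for fBm alone.

We now prove (4). For $J=1$ there is only one mode, so let $J\ge2$. The decimals below are values of elementary functions or of the sine integral, rounded in the safe direction in inequalities. We write $h$ for the binary entropy in bits, and $\eta(x)=-x\ln x$.

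The first step is a reduction to flat spectra. The quantity $G(C)=(S-S_{\rm KL})\operatorname{tr}C$ is the relative entropy between $C$ and its diagonal part in the Haar basis, known in quantum theory as the relative entropy of coherence [11]. It is homogeneous of degree one, and it is convex by the joint convexity of relative entropy [12]. Hence it is subadditive.

Consider first $\Omega=\pi$. Following Khinchin, write the monotone density as a mixture of flat ones, $f(\omega)=\mu([\omega,\pi])/\pi$ almost everywhere, with $\mu\ge0$. Since $C=-\frac12Q[D(i-j)]Q$, we have

$$
C=\gamma\,Q\rho\rho^TQ+\int QK(w)Q\,\mu(dw),\qquad K(w)_{ij}=\frac{\sin w(i-j)}{\pi(i-j)},\tag{5}
$$

where $\rho_i=i$. The prolate matrix $K(w)$ [13] is a section of the projection onto the frequencies $|\omega|\le w$, so its eigenvalues lie in $[0,1]$. By subadditivity, both (4) and its equality case follow from

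$$
S-S_{\rm KL}<c_J\quad\text{for }C=QK(w)Q,\quad 0<w\le\pi .\tag{6}
$$

The case $\Omega=\infty$ also follows from (6). Again it suffices to take a spectrum that is flat on $[0,w]$ and zero beyond. If $w\le\pi$, the readings have a nonincreasing spectral density, because cell averaging only multiplies it by $\sin^2(\omega/2)/(\omega/2)^2$.

If $w>\pi$, the spectrum is aliased. For point values, the density is proportional to the number of integers $m$ with $|\omega+2\pi m|\le w$, which takes at most two consecutive positive values. For cell averages, each such $m$ has weight $\sin^2(\omega/2)/(\omega/2+\pi m)^2$. These weights sum to one over all $m$, and the weight of $m=0$ is at least $4/\pi^2$.

In both cases the $N-1$ eigenvalues $\lambda_i$ lie in some interval $[b,5b/2]$. Summing $(\lambda_i-b)(5b/2-\lambda_i)\ge0$ and maximizing over $b$ gives $(N-1)\sum\lambda_i^2\le49/40$. Since $S\le\log_2(N-1)$ and $S_{\rm KL}\ge-\log_2\sum\lambda_i^2$, the excess is at most $\log_2(49/40)<c_2$.

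It remains to prove (6), and we begin with two general estimates. Let $\bar k=\sum kp_k$ be the mean level. For the straight line, $3\bar k=1-\epsilon$, with $\epsilon=3J/(N^2-1)$. The Gibbs inequality, with the Haar energies of the straight line ($d_k\propto8^{-k}$) as reference distribution, gives

$$
S\le c_J+\xi,\qquad \xi\equiv3\bar k-(1-\epsilon).\tag{7}
$$

Next, $C$ commutes with time reversal, so its eigenvectors can be chosen even or odd. If $q$ is the fraction of the energy in even vectors, then

$$
S_{\rm KL}\ge h(q).\tag{8}
$$

Both $\xi$ and $q$ are ratios of averages over pure tones. For the tone $v_\omega=(e^{i\omega j})_{j=1}^N$, let $t_k(\omega)$ be the fraction of its energy in the levels $\ge k$. Let $e(\omega)$ be the fraction in even vectors of zero mean. If $\langle\cdot\rangle$ is the average over $0\le\omega\le w$, then

$$
q=\frac{\langle e\rangle}{\langle t_0\rangle},\qquad \xi=\frac{\langle X\rangle}{\langle t_0\rangle},\qquad X\equiv3\sum_{k=1}^{J-1}t_k-(1-\epsilon)t_0 .\tag{9}
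$$

These estimates settle $N=4$. With $z=\sin^2(\omega/2)$,

$$
t_1=z,\quad t_0=z+4z(1-z)^2,\quad e=4z^2(1-z),\quad X=\tfrac{12}5z^2(2-z).
$$

Since $3t_0-4e=z[28(1-z)^2-16(1-z)+3]\ge0$, we have $q\le3/4$. If $q\ge1/5$, then $S-S_{\rm KL}\le\log_23-h(1/5)<0.87<c_2$.

Suppose instead that $q<1/5$. The even energy of $C$ is $\frac4\pi\int_0^we\,d\omega$, which equals $2/3$ at $w=2\pi/3$. As $\operatorname{tr}C\le3$, we must have $w<2\pi/3$. Then $z\le3/4$ throughout the band, so $X\le3e$ and $\xi\le3q<h(q)$. Now (7) and (8) give (6).

For $N\ge8$ put $n=Nw/\pi=\operatorname{tr}K$. We distinguish three regimes: *i*) narrow bands, $n\le2$; *ii*) intermediate bands, $n\ge2$ and $w\le\pi/2$; and *iii*) wide bands, $w\ge\pi/2$.

In regime *i*) we show that $\xi<h(q)$, by comparing each tone with its counterpart in continuous time. Put

$$
\theta=\frac{N\omega}2\le\pi,\quad u=\frac{\theta^2}{\pi^2},\quad T(\theta)=1-\frac{\sin^2\theta}{\theta^2},\quad T_k=T(2^{-k}\theta),\quad s=1-T_J .
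$$

Averaging over a block of length $L$ multiplies the amplitude of a tone by $\sin(L\omega/2)/[L\sin(\omega/2)]$. Therefore $s\,t_k=T_k-T_J$.

The differences $\Delta_k=4T_{k+1}-T_k$ are nonnegative. Indeed, $T(\theta)$ is the mean of $1-\cos\theta(r-r')$ over $r,r'\in[-1,1]$, and $1-\cos2y\le4(1-\cos y)$. Moreover,

$$
\sum_{k<J}\Delta_k=3\sum_{k=1}^{J-1}T_k+4T_J-T_0,\qquad \sum_{k<J}4^k\Delta_k=N^2T_J-T_0 ,
$$

and these two sums give the identity $sX=\sum_{k<J}(1-\epsilon4^k)\Delta_k$. Because $T_J\le\theta^2/(3N^2)$, we have $s\ge1-\epsilon$. Consequently

$$
X\le Y\equiv\sum_{k=0}^\infty\Delta_k,\qquad t_0\ge T(\theta)-\frac{\pi^2u}{192}.\tag{10}
$$

To bound $e$, divide $[-1,1]$ into $N$ equal cells. Then $e$ is the variance of $\cos\theta r$ over their midpoints. The variance over the whole interval is $V=T(\theta)-O$, where $O=\frac12[1-\sin2\theta/(2\theta)]$ is the mean of $\sin^2\theta r$.

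The cell means are $\sqrt s$ times the midpoint values, so $V$ equals $se$ plus the mean variance within a cell. By the Poincaré inequality, the latter is at most $(2/\pi N)^2\theta^2O$. Thus

$$
e\ge V-\frac{uO}{16}.\tag{11}
$$

We now average the Taylor series of these functions over the band. Let $U=n^2/4\le1$ and

$$
\beta_m=(-1)^{m+1}b_mU^m,\qquad b_m=\frac{2^{2m+1}\pi^{2m}}{(2m+1)\,(2m+2)!}.
$$

To six decimals, $b_1,\dots,b_6$ are $1.096623$, $0.865859$, $0.436004$, $0.148752$, $0.036400$ and $0.006681$. With sums over $m\ge1$,

$$
\begin{aligned}
\langle T\rangle&=\sum\beta_m, & \langle Y\rangle&=-\sum\frac{4^m-4}{4^m-1}\beta_m,\\
\langle V\rangle&=-\sum\frac{m-1}2\beta_m, & \langle uO\rangle&=U\sum\frac{(m+1)(2m+1)}{2(2m+3)}\beta_m .
\end{aligned}
$$

Keep the terms $m\le6$ in the first two series and $m\le5$ in the last two. The omitted terms alternate and decrease, so each truncation errs in the required direction. Using also $\langle u\rangle=U/3$ and $U^6\le U^5$, we obtain from (10) and (11)

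$$
\begin{aligned}
\langle X\rangle&\le0.6927U^2-0.4152U^3+0.1471U^4-0.0295U^5,\\
\langle e\rangle&\ge0.3918U^2-0.3781U^3+0.1807U^4-0.0596U^5,\\
\langle t_0\rangle&\ge1.0794U-0.8659U^2+0.4360U^3-0.1488U^4+0.0296U^5 .
\end{aligned}
$$

It follows that

$$
\begin{aligned}
\frac{3.1\langle e\rangle-\langle X\rangle}{U^2}&\ge0.521-0.757U+0.413U^2-0.156U^3,\\
\frac{0.84\langle t_0\rangle-\langle X\rangle}{U}&\ge0.906-1.421U+0.781U^2-0.273U^3+0.054U^4 .
\end{aligned}\tag{12}
$$

On $[0,1]$ the derivatives of the right sides are at most $-0.757+0.826U-0.468U^2$ and $-1.421+1.562U-0.603U^2$. Both quadratics are negative, having no real roots. The right sides of (12) are therefore at least their values at $U=1$, namely $0.021$ and $0.047$. Hence $\xi<\min(3.1q,\,0.84)$.

The coarsest Haar vector is odd, so $q\le1-p_0\le\bar k\le(1+\xi)/3<0.73$. Since $h$ is concave and $h(0.27)=h(0.73)>0.841$, we have $h(q)\ge\min(3.1q,\,0.84)>\xi$. This proves (6) in regime *i*).

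In regime *ii*) we use the unnormalized form of (6),

$$
\sum_{k<J}2^kd_k\ln\frac{2^{-c_J}}{d_k}<\operatorname{tr}\eta(C),\tag{13}
$$

and show that the number $1/2$ separates its two sides.

For the right side, let $\sigma(N,w)=\operatorname{tr}\eta(K(w))$. This function is concave in $w$. The property is of the kind that follows from strong subadditivity [14], and here it has a direct proof.

We have $K=\int_{-w}^wv_\omega v_\omega^\dagger\,d\omega/2\pi$, and a shift of all frequencies is a unitary conjugation. Shift the band to $[0,2w]$, differentiate, and shift by $-2w$. The result is

$$
\frac{\partial\sigma}{\partial w}=-\frac1\pi\,v_0^\dagger\left[1+\ln\int_{-2w}^0v_\omega v_\omega^\dagger\,\frac{d\omega}{2\pi}\right]v_0 .
$$

The matrix under the logarithm is positive definite and increases with $w$. The logarithm is operator monotone, so the derivative is nonincreasing. It thus suffices to bound $\sigma$ at $w=2\pi/N$ and at $w=\pi/2$.

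At the first endpoint we decimate. The matrix $K$ has the same nonzero spectrum as $\sum_j|g_j\rangle\langle g_j|$, where $g_j(\omega)=e^{ij\omega}$ in $L^2([-w,w],d\omega/2\pi)$. This operator is the average of twice the sum over odd $j$ and twice the sum over even $j$. Each of these has the nonzero spectrum of the prolate matrix of size $N/2$ and bandwidth $2w$.

Concavity of $\operatorname{tr}\eta$ gives $\sigma(N,w)\ge\sigma(N/2,2w)$. For size $4$ and bandwidth $\pi/2$, the eigenvalues are $\frac12\pm(\sqrt{13}\pm1)/(3\pi)$, with independent signs. Hence

$$
\sigma(N,2\pi/N)\ge\sigma(4,\pi/2)>0.593 .
$$

At $w=\pi/2$, conjugation by $\operatorname{diag}((-1)^j)$ sends $K$ to $1-K$. The standard inequality $h(\lambda)\ge4\lambda(1-\lambda)$ then yields

$$
\sigma(N,\pi/2)\ge2\ln2\,\operatorname{tr}(K-K^2)=\frac{4\ln2}{\pi^2}\sum_{r=1,3,5,\dots}\frac{\min(r,N)}{r^2}.
$$

The equality holds because $K$ is a section of a projection. The last expression increases with $N$ and exceeds $0.61$ at $N=8$. So $\sigma>0.593$ throughout regime *ii*).

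We must still remove the time average. Define

$$
\alpha(\nu)=\frac2\pi\int_0^{\pi\nu/2}\frac{\sin^2y}{y^2}\,dy=\frac2\pi\left[\operatorname{Si}(\pi\nu)-\frac{1-\cos\pi\nu}{\pi\nu}\right].
$$

At $\nu=\frac12,\frac34,1,\frac32,2,3$, its values are $0.46737$, $0.64631$, $0.77370$, $0.88883$, $0.90282$ and $0.93109$, to within $10^{-5}$. The energy of $K$ in the constant mode is

$$
a=\frac1\pi\int_0^w\frac{\sin^2(N\omega/2)}{N\sin^2(\omega/2)}\,d\omega\ge\alpha(n)\ge\alpha(2),
$$

so $\eta(a)<0.093$. Deleting off-diagonal blocks cannot decrease $\operatorname{tr}\eta$. Therefore

$$
\operatorname{tr}\eta(C)\ge\sigma-\eta(a)>\tfrac12 .\tag{14}
$$

For the left side of (13), the Haar energies are

$$
d_k=\frac4{\pi L}\int_0^w\frac{\sin^4(L\omega/4)}{\sin^2(\omega/2)}\,d\omega,\qquad L=N2^{-k}.
$$

Put $\nu=n2^{-k}$. From $\sin(\omega/2)\le\omega/2$ and $|\sin(L\omega/4)|\le\min[L\omega/4,\,(L/2)\sin(\omega/2)]$ we get

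$$
\delta(\nu)\le d_k\le\frac{\pi^2\nu^3}{48},\qquad \delta(\nu)\equiv\frac4\pi\int_0^{\pi\nu/4}\frac{\sin^4y}{y^2}\,dy=2\alpha(\nu/2)-\alpha(\nu).\tag{15}
$$

In particular $\delta(1)>0.161$, $\delta(3/2)>0.403$, $\delta(2)>0.644$ and $\delta(3)>0.846$.

The integrand of $\delta$ decreases on $[\pi/2,\pi]$, so $\delta$ is concave on $[2,4]$. The integrand is also log-concave on $(0,\pi)$ and equals $4/\pi^2$ at $\pi/4$ and $\pi/2$. Hence $\delta(n/2)$ has slope at least $2/\pi^2>0.2$ for $2\le n\le4$. For $0\le\zeta\le1$ we conclude that

$$
\begin{aligned}
n=2+\zeta:&\quad d_0\ge0.644+0.2\zeta,\quad d_1\ge0.161+0.2\zeta;\\
n=3+\zeta:&\quad d_0\ge0.846,\quad d_1\ge0.403+0.2\zeta .
\end{aligned}\tag{16}
$$

Let $\varphi(d)=d\ln(\kappa/d)$, which increases up to its maximum $\kappa/\mathrm e$ at $d=\kappa/\mathrm e$ and then decreases. For any $\kappa\ge2^{-c_J}$, the left side of (13) is at most $F=\sum_{k<J}2^k\varphi(d_k)$.

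For $N=8$ take $\kappa=0.421$, so that $\varphi<0.155$. Here $2\le n\le4$. If $n\le2.5$, then $d_2<0.0503$ by (15), and

$$
F\le\varphi(0.644)+2(0.155)+4\varphi(0.0503)<0.47 .
$$

If $n\ge2.5$, then

$$
F\le\varphi(0.744)+2\varphi(0.261)+4(0.155)<0.45 .
$$

For $N\ge16$ we can take $\kappa=0.39$. With this fixed $\kappa$, we prove $F<1/2$ for all dyadic $N\ge4$ with $n\ge2$ and $w\le\pi/2$.

Suppose first that $n\le4$, and put $A=\pi^2n^3/3072$. By (15), $d_k\le A\,8^{2-k}$ for $k\ge2$. Replace $\varphi$ by its nondecreasing envelope and sum over all $k\ge2$. These levels contribute at most

$$
B(n)=\begin{cases}B_0(n)\equiv\frac{16}3A\ln(2\kappa/A), & A\le\kappa/\mathrm e,\\[2pt] 4\kappa/\mathrm e+2B_0(n/2), & A\ge\kappa/\mathrm e .\end{cases}
$$

The derivative $B_0'(n)=(16A/n)[\ln(2\kappa/A)-1]$ is largest when $\ln(2\kappa/A)=5/2$, where it is less than $0.567$. Since $B$ is continuous and $B(2)<0.468$,

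$$
B(n)\le0.468+0.567(n-2).
$$

For the two coarsest levels we use (16) and the tangent bound $\varphi(d)\le y-d\,[1+\ln(y/\kappa)]$, valid for every $y>0$. When $n=2+\zeta$, take $y=0.72$ for level $0$ and $y=0.265$ for level $1$:

$$
F\le1.25-1.613\,(0.644+0.2\zeta)-1.227\,(0.161+0.2\zeta)+0.468+0.567\zeta<0.49 .
$$

When $n=3+\zeta$, use $\varphi(d_0)\le\varphi(0.846)<-0.655$ and take $y=0.6$ for level $1$:

$$
F\le-0.655+1.2-2.86\,(0.403+0.2\zeta)+1.035+0.567\zeta<0.43 .
$$

If $n>4$, then still $d_0>0.846$. The two halves of the record give $F(N,w)=\varphi(d_0)+2F(N/2,w)$. By induction on $N$, this is less than $-0.655+1<1/2$. Together with (14), this proves (13).

Regime *iii*) is immediate. The eigenvalues of $C$ are at most one, so $S_{\rm KL}\ge\log_2\operatorname{tr}C$, and $\operatorname{tr}C=n-a\ge N/2-1$. Thus

$$
S-S_{\rm KL}\le\log_2\frac{N-1}{N/2-1}\le\log_2\frac73<c_3 .
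$$

This completes the proof of (6), and hence of (4).

Some condition on the spectrum is necessary. An alternating sequence of random amplitude has $S_{\rm KL}=0$ and $S=J-1$, and narrow spectral lines near $\omega=\pi$ approach these values.

Moderate departures from monotonicity are nevertheless controlled. Let $f$ be arbitrary, and let $f^*\ge f$ be a nonincreasing majorant whose matrix $C^*$ has finite trace. Then $C^*-C\ge0$. Put $p=\operatorname{tr}C/\operatorname{tr}C^*$. The Haar entropy is concave, while the KL entropy of a mixture exceeds the weighted mean of its parts by at most $h(p)$ [12]. Hence $G(C)+G(C^*-C)\le G(C^*)+h(p)\operatorname{tr}C^*$. Applying (4) to $C^*$ gives

$$
0\le S-S_{\rm KL}\le\frac{c_J+h(p)}p .\tag{17}
$$

For fBm, (4) turns the Haar formula (2) into a statement about all bases:

$$
S(H,J)-S(1,J)\le S_{\rm KL}(H,J)\le S(H,J).\tag{18}
$$

This also holds at infinite resolution. As the cells are refined in a fixed window, each eigenvalue of $C/N$ increases to the corresponding eigenvalue of the covariance operator of the centered process. Since $\eta$ increases near zero, monotone convergence carries $S_{\rm KL}$ to its limit. Expanding (2) at small $H$ then gives

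$$
S_{\rm KL}(H,\infty)=\frac1{2H\ln2}+\log_2\frac1H+O(1).\tag{19}
$$

The divergence at $H=0$ found in [1] therefore belongs to the process, and no choice of basis reduces either divergent term. The constant in (18) is the best one uniform in $H$, but an individual exponent can have a smaller excess. Centered Brownian motion, whose eigenvalues are proportional to $1/m^2$, has $S=3$ and $S_{\rm KL}=2.36\ldots$

In conclusion, the Haar entropy of a process with a nonincreasing spectrum determines its basis-independent entropy to within $\log_2(8/3)$ bits. No other orthogonal wavelet, wavelet packet basis or Fourier-type basis can improve on it by more than $c_J$. Equivalently, the effective rank satisfies $\frac38\,2^S\le2^{S_{\rm KL}}\le2^S$, so $J$ wavelet variances fix it within a factor $8/3$ without any diagonalization. These statements concern ensemble averages, and estimating the variances from data is a separate problem.

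The hypothesis holds automatically for isotropic turbulence. If $E$ is the three-dimensional spectrum, the one-dimensional spectrum of a scalar is proportional to $\int_\omega^\infty E(k)\,dk/k$. That of the longitudinal velocity is proportional to $\int_\omega^\infty(1-\omega^2/k^2)E(k)\,dk/k$ [15]. Both are nonincreasing for every $E\ge0$. Thus (4) applies to such records along a line, whatever the forcing, the intermittency corrections or the dissipation range. For K41 correlations, $H=1/3$, the value $S=4.27\ldots$ of [1] now implies that no orthonormal basis gives an entropy below $2.85$ bits.

---

[1] D. M. Tavares and L. S. Lucena, Physica A **357**, 71 (2005); arXiv:cond-mat/0302033.

[2] D. G. Pérez, L. Zunino, M. Garavaglia and O. A. Rosso, *Wavelet entropy and fractional Brownian motion time series*, arXiv:physics/0501105.

[3] L. Zunino, D. G. Pérez, M. Garavaglia and O. A. Rosso, *Wavelet entropy of stochastic processes*, arXiv:physics/0603144.

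[4] S. Watanabe, *Karhunen–Loève expansion and factor analysis*, in Transactions of the Fourth Prague Conference on Information Theory (1965).

[5] O. Roy and M. Vetterli, *The effective rank: a measure of effective dimensionality*, Proc. EUSIPCO (2007).

[6] G. W. Wornell, IEEE Trans. Inf. Theory **36**, 859 (1990).

[7] P. Flandrin, IEEE Trans. Inf. Theory **38**, 910 (1992).

[8] P. F. Craigmile and D. B. Percival, IEEE Trans. Inf. Theory **51**, 1039 (2005).

[9] M. Unser, Signal Processing **7**, 231 (1984).

[10] P. Chigansky and M. Kleptsyna, Stochastic Process. Appl. **128**, 2007 (2018).

[11] T. Baumgratz, M. Cramer and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).

[12] A. Wehrl, Rev. Mod. Phys. **50**, 221 (1978).

[13] D. Slepian, Bell Syst. Tech. J. **57**, 1371 (1978).

[14] K. Audenaert, F. Hiai and D. Petz, *Strongly subadditive functions*, arXiv:1007.4626.

[15] A. S. Monin and A. M. Yaglom, *Statistical Fluid Mechanics*, Vol. 2 (MIT Press, 1975).
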